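\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Local decay and emergence of waves]{On local decay for all times and the emergence of waves in non-integrable Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of arbitrary size of the equation $v_t+(v_{xx}+f(v))_x=0$ for a class of nonlinearities which contains $|v|^p$, $1<p\le3$. We prove that every finite energy solution tends to zero uniformly, and its derivative tends to zero in $L^2$, in the region $|x|\le o(t)$. The convergence holds along all times, not only along a sequence, and the region is optimal. On the right half-line, either the solution decays or it keeps forever a wave of fixed amplitude at a distance proportional to $t$. For $p<3$ the second case occurs for every localized datum with positive integral, however small. The proofs do not use integrability. They rest on a new inequality which says that energy flows to the left, although the equation is focusing.
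\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem (IVP)
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tv+\partial_x\big(\partial_x^2v+f(v)\big)=0,\qquad x\in\R,\ t\ge0,\\
v(0,x)=v_0(x),
\end{cases}
\end{equation}
where $v$ is real-valued. For $f(v)=v^2$ this is the Korteweg-de Vries (KdV) equation. Other nonlinearities appear in the theory of long waves, for instance the power $3/2$ in Schamel's model of ion-acoustic waves \cite{Sch}. Apart from a few polynomial cases, the equation is not completely integrable. Smooth solutions conserve
\begin{equation}\label{cons}
\int_\R v\dd x,\qquad \int_\R v^2\dd x,\qquad E[v]=\int_\R e(v)\dd x,\qquad e(v)=\tfrac12v_x^2-F(v),
\end{equation}
where $F(s)=\int_0^sf$.

\medskip

A solution of \eqref{gkdv} is expected to split into solitons, which travel to the right, and radiation, which travels to the left. Nothing should remain in between. Mu\~noz and Ponce \cite{MP} proved local decay for perturbations of the KdV equation, assuming that the solution is small and stays bounded in $L^1(\R)$. They used the fact that the flux of the density $v$ has a sign when $f\ge0$. Mendez, Mu\~noz, Poblete and Pozo \cite{MMPP} removed both assumptions for the quadratic and quartic equations and for the Zakharov-Kuznetsov equation, at the price of obtaining only a lower limit. Linares and Mendez extended this method to the Schr\"odinger-KdV system
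\begin{equation}\label{skdv}
iu_t+u_{xx}=\alpha uv+\beta u|u|^2,\qquad v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x .
\end{equation}

\begin{theorem-a}[\cite{LM}]
Let $\alpha,\gamma<0$ and $0<b<2/3$. For data in $H^1(\R)\times H^1(\R)$, the solution of \eqref{skdv} satisfies
\[
\liminf_{t\to\infty}\int_{|x|\le t^b}|w(t,x)|^2\dd x=0\qquad\text{for each } w\in\{u,v,u_x,v_x\}.
\]
\end{theorem-a}

Other signs of the coupling constants are studied in \cite{LZ}, and \cite{Mu} is a survey of the method.

\medskip

Results of this type leave three questions open, already for the long wave equation \eqref{gkdv}.
\begin{enumerate}
\item Is the lower limit a limit, or can a large solution return to the origin infinitely often?
\item Does decay hold in the whole region $|x|\le o(t)$, which contains no solitons?
\item What remains outside this region? In particular, which data produce a wave that never disperses?
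\end{enumerate}
For the KdV equation with localized data, the answers come from inverse scattering. A datum with positive integral gives a Schr\"odinger operator with a negative eigenvalue \cite{Si}, and a soliton emerges \cite{ES}. Without integrability, the long time behavior is understood near solitons \cite{MM1,MM2}, and there are large data results for defocusing equations \cite{Tao2,FLPV} and for the critical equation up to the mass of the ground state \cite{ZLL}. For low powers, the emergence of solitons from general data has been observed numerically \cite{FRRSY}. We know of no earlier answer to these questions for large solutions of a focusing, non-integrable equation of the form \eqref{gkdv}.

\medskip

In this work we answer the first two questions for a large class of nonlinearities, and we give a dichotomy and a criterion for the third. The functional used in \cite{MP,MMPP,LM} is a weighted integral of $v$, which is not controlled by the $H^1$ norm. This is the origin of both the lower limit and the exponent $2/3$. We use instead a weighted integral of the energy density. Its flux is $-\frac12\cQ(v)$ up to exact derivatives, where
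\begin{equation}\label{Q}
\cQ(w)=3w_{xx}^2+4f(w)w_{xx}+f(w)^2 .
\end{equation}
For defocusing equations the integral of the middle term is nonnegative, which is the starting point of Tao's monotonicity formula \cite{Tao2}. For focusing equations it has no sign, and the quadratic form $3a^2+4ab+b^2$ is indefinite. For this reason the monotonicity formulas of Martel and Merle \cite{MM1,MM2} place the transition of the weight where the solution is small. Our main observation is that $\int\cQ(w)\dd x$ is nevertheless coercive, with no restriction on the size of $w$.

\section{Main Results}

We assume throughout that $f\in C^1(\R)$ and that there is an even function $g\in C^1(\R)$, with $g(0)=0$, such that
\begin{equation}\label{H}
g(s)>0,\qquad 0\le sg'(s)\le3g(s),\qquad |f(s)-g(s)|\le10^{-4}g(s)\qquad\text{for } s\ne0.
\end{equation}
Examples, with $f=g$, are
\[
|s|^p\quad(1<p\le3),\qquad \frac{s^2}{1+s^2},\qquad \sqrt{1+s^2}-1,\qquad \log\cosh s .
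\]

For rough $f$ we do not want to rely on uniqueness, so we work in Kato's class. A \emph{finite energy solution} is a weakly continuous function $v:[0,\infty)\to H^1(\R)$ which solves \eqref{gkdv} in the sense of distributions, satisfies
\[
K:=\sup_{t\ge0}\|v(t)\|_{H^1}<\infty,
\]
and is such that, for every $T>0$,
\begin{equation}\label{kato}
\sup_{j\in\Z}\int_0^T\!\!\int_j^{j+1}v_{xx}^2\dd x\dd t<\infty,\qquad \lim_{j\to+\infty}\int_0^T\!\!\int_j^{j+1}v_{xx}^2\dd x\dd t=0 .
\end{equation}
Such a solution exists for every $v_0\in H^1(\R)$; see Proposition \ref{exist}. Its proof also shows that the usual $H^1$ solutions, obtained as limits of smooth ones as in \cite{KPV}, belong to this class.

\medskip

Our first result is local decay along all times.

\begin{theorem}\label{main1}
Assume \eqref{H} and let $v$ be a finite energy solution. For every positive function $\lambda$ with $\lambda(t)/t\to0$,
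\begin{equation}\label{decay}
\lim_{t\to\infty}\Big(\sup_{|x|\le\lambda(t)}|v(t,x)|+\int_{|x|\le\lambda(t)}v_x^2(t,x)\dd x\Big)=0 .
\end{equation}
Moreover, for every $\epsilon>0$ there is $\delta=\delta(f,K,\epsilon)>0$ such that $|v(t,x)|<\epsilon$ for $|x|\le\delta t$ and all large $t$.
\end{theorem}

The second result describes the right half-line.

\begin{theorem}\label{main2}
Assume \eqref{H} and let $v$ be a finite energy solution. Then the limit
\[
E_+=\lim_{t\to\infty}\int_0^\infty e(v(t,x))\dd x
\]
exists, and $E_+\le\min\{0,E[v_0]\}$. Furthermore:
\begin{itemize}
\item[(i)] If $E_+=0$, then $\|v(t)\|_{L^\infty(0,\infty)}+\|v_x(t)\|_{L^2(0,\infty)}\to0$ as $t\to\infty$.
\item[(ii)] If $E_+<0$, then there are $\epsilon,\delta>0$ such that
\begin{equation}\label{wave}
\sup_{x\ge\delta t}|v(t,x)|\ge\epsilon\qquad\text{for all large } t .
\end{equation}
\end{itemize}
\end{theorem}

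Negative energy therefore implies \eqref{wave}. The third result shows that the sign of $\int v_0$ is enough, even if the energy is positive and the datum is small.

\begin{theorem}\label{main3}
Assume \eqref{H}, and that $f(s)\ge c|s|^p$ for $|s|\le1$, with $c>0$ and $1<p<3$. Let $v_0\in H^1(\R)\cap L^1(\R)$ satisfy
\[
\int_0^\infty x^3\big(v_0^2+(\partial_xv_0)^2\big)\dd x<\infty,\qquad \int_\R v_0\dd x>0 .
\]
Then every finite energy solution with datum $v_0$ has $E_+<0$, and hence satisfies \eqref{wave}.
\end{theorem}

All three theorems are consequences of the following inequality, where
\[
\cD(w)=w_{xx}^2+f(w)^2 .
\]

\begin{theorem}\label{flux}
Assume \eqref{H}. For every compactly supported $w\in H^2(\R)$,
\begin{equation}\label{fluxineq}
\int_\R\cQ(w)\dd x\ge10^{-4}\int_\R\cD(w)\dd x .
\end{equation}
\end{theorem}

We add some comments on these statements.

\begin{remark}
The region in \eqref{decay} cannot be replaced by $|x|\le\delta t$ with a fixed $\delta$, since for $f(s)=|s|^p$ there are solitons of every positive speed. Some hypothesis on the sign of $f$ is also needed, since the equation with $f(s)=s^3$ has standing breathers. Theorem \ref{main1} excludes standing breathers of any size, and more generally any wave which returns infinitely often, with a fixed amplitude, to a distance $o(t)$ from the origin.
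\end{remark}

\begin{remark}
Both the sign of the integral and a bound on $p$ are needed in Theorem \ref{main3}. For the KdV equation, a localized datum $v_0\le0$ produces no soliton. For $f(s)=s^4$, small localized data scatter whatever their integral \cite{Tao1}. The value $p=3$ is the borderline between long range and short range nonlinearities.
\end{remark}

\begin{remark}
Only the values of $f$ on the range of $v$ matter. Let $f\in C^2$ be any function with $f(0)=f'(0)=0$ and $f''(0)>0$. Near the origin it coincides with a function satisfying \eqref{H} with $g(s)=f''(0)s^2/2$. Hence Theorems \ref{main1}--\ref{main3} apply to all its solutions which are small in $H^1(\R)$. No bound on $\|v(t)\|_{L^1}$ is required.
\end{remark}

\begin{remark}
Our results have the following limits. They do not cover the coupled system \eqref{skdv}, whose Schr\"odinger component carries energy in both directions, nor large solutions of the quartic equation. For these two models the first question remains open. Next, \eqref{decay} gives decay in $H^1$ on bounded intervals and in $L^q(|x|\le\lambda(t))$ for $q>2$, but not in $L^2(|x|\le\lambda(t))$. Finally, we do not prove that the wave in \eqref{wave} converges to a soliton.
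\end{remark}

The paper is organized as follows. Theorem \ref{flux} is proved in Section \ref{s3}. In Section \ref{s4} we derive from it a monotonicity formula and prove Theorem \ref{main1}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{main2} and \ref{main3}.

\medskip

\noindent{\bf Notation.} We write $\langle y\rangle=(1+y^2)^{1/2}$. The letters $c,C$ denote positive constants, and $C_K$ denotes a constant depending only on $f$ and $K$. We use the weight
\[
\varphi(y)=\frac2\pi\arctan(e^y),\qquad \varphi'(y)=\frac1{\pi\cosh y},\qquad |\varphi^{(k)}|\le C\varphi'\quad(1\le k\le5).
\]
By \eqref{H}, $f(0)=f'(0)=0$, $f(s)>0$ for $s\ne0$, and
\begin{equation}\label{fprop}
f(\theta s)\le2f(s)\quad(0\le\theta\le1),\qquad |F(s)|\le2|s|f(s),\qquad f(s)\le C(|s|+|s|^3).
\end{equation}

\section{Proof of Theorem \ref{flux}}\label{s3}

On each interval where $w$ is monotone we take $w$ as the independent variable. If $w$ is positive, the inequality then reduces to one of Hardy type, in the spirit of Bernis' inequalities for positive functions \cite{Be}. The difficulty comes from the zeros of $w$. We overcome it by pairing the level $s$ with the level $-s$.

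\begin{proof}[Proof of Theorem \ref{flux}]
Set $A=3-10^{-3}$ and $B=1-10^{-3}$. We shall prove that
\begin{equation}\label{goal}
\int_\R\big(Aw_{xx}^2+4g(w)w_{xx}+Bg(w)^2\big)\dd x\ge0 .
\end{equation}
This implies \eqref{fluxineq}, because replacing $g$ by $f$ in $3w_{xx}^2+4g(w)w_{xx}+g(w)^2$ changes this expression by at most $5\cdot10^{-4}(w_{xx}^2+g(w)^2)$.

By density we may take $w\in C_c^\infty(\R)$. Almost everywhere on $\{w_x=0\}$ we have $w_{xx}=0$, so the integrand is nonnegative there. It is therefore enough to treat one component $J$ of $\{w_x\ne0\}$. After a reflection in $x$, the function $w$ increases on $J$ from $s_-$ to $s_+$, and $w_x$ vanishes at both ends. Define $Y$ on $(s_-,s_+)$ by
\[
Y(w(x))=w_x(x)^{3/2}.
\]
Then $Y$ is smooth and positive, and $Y\in H_0^1(s_-,s_+)$ since $\int (Y')^2\dd s=\frac94\int_Jw_{xx}^2\dd x$. After integrating the middle term by parts, the contribution of $J$ to \eqref{goal} becomes $\int_{s_-}^{s_+}\cL\dd s$, where
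\[
\cL=a(Y')^2+Bg^2Y^{-2/3}-4g'Y^{2/3},\qquad a=\tfrac49A,\quad g=g(s).
\]
We shall use that
\begin{equation}\label{aB}
9aB=4AB>11.984>(45/13)^2 .
\end{equation}
Since $\cL\ge0$ for $s\le0$, we may assume $s_+>0$.

\medskip

\noindent\emph{Step 1. Positive levels.} Let $b\ge0$, and let $\nu$ be a $C^1$ function on an interval of positive values of $s$ such that
\begin{equation}\label{nu}
0\le\nu\le\frac{45}{13},\qquad s\nu'+\frac{2s}{3(s+b)}\,\nu=3(4-\nu).
\end{equation}
We claim that on this interval
\begin{equation}\label{one}
\cL\ge\frac{\dd}{\dd s}\Big(\frac{aY^2}{s+b}-\nu gY^{2/3}\Big).
\end{equation}
Indeed, the difference of the two sides equals
\begin{multline*}
a\Big(Y'-\frac Y{s+b}+\frac{\nu}{3a}gY^{-1/3}\Big)^2+\Big(B-\frac{\nu^2}{9a}\Big)g^2Y^{-2/3}\\
+\Big(\frac{2\nu g}{3(s+b)}+\nu'g-(4-\nu)g'\Big)Y^{2/3}.
\end{multline*}
The second term is nonnegative by \eqref{aB}. By \eqref{nu}, the last bracket equals $(4-\nu)(3g/s-g')$, which is nonnegative by \eqref{H}.

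If $s_-\ge0$, we apply \eqref{one} with $b=0$ and $\nu=36/11$. The boundary terms vanish, since $Y(s)^2=o(s-s_-)$ as $s\downarrow s_-$, and we get $\int\cL\dd s\ge0$. From now on $s_-=-b<0<s_+$.

\medskip

\noindent\emph{Step 2. Pairing of opposite levels.} Let $s_1=\min\{b,s_+\}$. For $0<s<s_1$ put
\[
Y_\pm(s)=Y(\pm s),\qquad D=Y_+-Y_-,\qquad S=Y_++Y_-,\qquad \tau=D/S .
\]
Since $g$ is even,
\begin{equation}\label{fold}
\cL(s)+\cL(-s)=\sum_\pm\Big(a(Y_\pm')^2+Bg^2Y_\pm^{-2/3}\Big)-4g'\big(Y_+^{2/3}-Y_-^{2/3}\big).
\end{equation}
Define
\[
\Pi=S^{2/3}h(\tau),\qquad h(\tau)=2.52\,\tau+0.32\,\tau^3,\qquad
N=\begin{cases}\dfrac{aD^2}{2s}-g\Pi,&D>0,\\[4pt]0,&D\le0.\end{cases}
\]
The function $N$ is locally Lipschitz on $(0,s_1)$. We claim that
\begin{equation}\label{two}
\cL(s)+\cL(-s)\ge N'(s)\qquad\text{for almost every } s\in(0,s_1).
\end{equation}
This is clear on $\{D\le0\}$, where \eqref{fold} is nonnegative and $N'=0$ almost everywhere. Assume $D>0$, so that $0<\tau<1$, and let
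\[
\Pi_\pm=\frac{\partial\Pi}{\partial Y_\pm}=S^{-1/3}\Big(\tfrac23h-\tau h'\pm h'\Big).
\]
Completing the squares in $Y_+'$ and $Y_-'$, we find
\begin{align*}
a\sum_\pm(Y_\pm')^2-N'&\ge-\frac1{4a}\sum_\pm\Big(g\Pi_\pm\mp\frac{aD}s\Big)^2+\frac{aD^2}{2s^2}+g'\Pi\\
&=-\frac{g^2}{4a}(\Pi_+^2+\Pi_-^2)+S^{2/3}\Big(\frac gs\,\tau h'+g'h\Big).
\end{align*}
As $g/s\ge g'/3\ge0$, inequality \eqref{two} follows from the two bounds
\begin{gather}
\tfrac1{12}(\tau h'+3h)\ge\Big(\frac{1+\tau}2\Big)^{2/3}-\Big(\frac{1-\tau}2\Big)^{2/3},\label{n1}\\
(h')^2+\big(\tau h'-\tfrac23h\big)^2\le2aB\Big[\Big(\frac{1+\tau}2\Big)^{-2/3}+\Big(\frac{1-\tau}2\Big)^{-2/3}\Big].\label{n2}
\end{gather}
The left side of \eqref{n1} is $0.84\tau+0.16\tau^3$. The right side is an odd power series whose coefficients are positive and add up to $1$. Its first coefficient is $\frac43\,2^{-2/3}$, which is less than $0.84$ because $1.5874^3<4$. This proves \eqref{n1}.

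The left side of \eqref{n2} is at most
\[
(2.52+0.96\tau^2)^2+(0.84\tau+0.75\tau^3)^2\le6.4+5.6\tau^2+2.8\tau^4 .
\]
By the binomial series and \eqref{aB}, the right side is at least
\[
4aB\,2^{2/3}\big(1+\tfrac59\tau^2+\tfrac49\tau^4\big)\ge8.1+4.5\tau^2+3.6\tau^4 .
\]
This proves \eqref{n2}, and hence \eqref{two}.

We have $N(0+)=0$, because $g(0)=0$ and $D^2\le2s\int_{-s}^s(Y')^2$. Therefore
\[
\int_{-s_1}^{s_1}\cL\dd s\ge N(s_1-).
\]
If $s_+\le b$, then $N(s_1-)=0$. The remaining levels are negative, and we are done. If $b<s_+$, then $Y_-(b)=0$ and $h(1)=2.84$, so
\begin{equation}\label{junction}
\int_{-b}^b\cL\dd s\ge\frac{aY(b)^2}{2b}-2.84\,g(b)Y(b)^{2/3}.
\end{equation}

\medskip

\noindent\emph{Step 3. Matching.} It remains to find a solution of \eqref{nu} on $[b,\infty)$ with $\nu(b)=2.84$. Indeed, \eqref{one} then bounds $\int_b^{s_+}\cL\dd s$ from below by the opposite of the right side of \eqref{junction}.

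Write $\nu(s)=4-\mu(r)$ with $r=s/b$, and let $W(r)=r^3(r+1)^{2/3}$. The equation in \eqref{nu} reads $(W\mu)'=\frac83r^3(r+1)^{-1/3}$. Its solution with $\mu(1)=1.16$ is
\[
\mu(r)=\frac1{r^3}\Big[\frac{40r^3-45r^2+54r-81}{55}+\frac{479}{275}\Big(\frac2{r+1}\Big)^{2/3}\Big].
\]
We must check that $7/13\le\mu\le4$ for $r\ge1$. For any constant $m$,
\[
\big(W(\mu-m)\big)'=r^2(r+1)^{-1/3}\Big(\frac{8-11m}3\,r-3m\Big).
\]
The choice $m=4$ gives $\mu\le4$. The choice $m=7/13$ shows that $W(\mu-7/13)$ attains its minimum at $r=7/3$. Since $0.711^3<0.36$, we have
\[
\Big(\frac73\Big)^3\mu\Big(\frac73\Big)=\frac{1664}{297}+\frac{479}{275}\,(0.36)^{1/3}>6.8411>\frac{2401}{351}=\Big(\frac73\Big)^3\frac7{13}.
\]
Thus the minimum is positive, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s4}

For $t\ge0$, $X\in\R$ and $R>0$, the energy ahead of the point $X$ is measured by
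\[
\cE(t;X,R)=\int_\R\varphi\Big(\frac{x-X}R\Big)e(v(t,x))\dd x .
\]
It satisfies $|\cE|\le C_K$. We first justify the formula for its derivative.

\begin{lemma}\label{identity}
Let $v$ be a finite energy solution. Let $X(t)$ and $R(t)>0$ be locally Lipschitz, and set $\phi(t,x)=\varphi((x-X(t))/R(t))$. Then $\int\phi\,e(v)\dd x$ is locally absolutely continuous in $t$, and
\begin{equation}\label{id}
\frac{\dd}{\dd t}\int\phi\,e(v)\dd x=-\frac12\int\phi_x\cQ(v)\dd x+\int\phi_{xxx}\big(\tfrac12v_x^2+F(v)\big)\dd x+\int\phi_t\,e(v)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is replaced by a weight with compact support in $x$. For a smooth solution, with $z=v_{xx}+f(v)$, we have $v_t=-z_x$ and
\[
\partial_te(v)=\partial_x\big(\tfrac12z^2-v_xz_x\big).
\]
Then \eqref{id} follows by integration by parts, since $z^2+2zv_{xx}=\cQ(v)$ and $v_xz=\partial_x(\frac12v_x^2+F(v))$.

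In general, let $v^\eta$ be a mollification of $v$ in $x$. It solves \eqref{gkdv} with right side $\partial_xr^\eta$, where $r^\eta=f(v^\eta)-f(v)^\eta$. This adds to \eqref{id} the term
\[
-\int\big(\phi\,(v^\eta_{xx}+f(v^\eta))+\phi_xv^\eta_x\big)\,\partial_xr^\eta\dd x .
\]
For every $t$ we have $v^\eta(t)\to v(t)$ and $r^\eta(t)\to0$ in $H^1(\R)$, with uniform bounds. Also $v^\eta_{xx}\to v_{xx}$ in $L^2_{\rm loc}$ in $(t,x)$. Hence the integrated form of \eqref{id} passes to the limit.

Finally, multiply the weight in the statement by a cutoff $\zeta(x/L)$ and let $L\to\infty$. The error terms vanish by \eqref{kato} and the $H^1$ bound.
\end{proof}

The next statement is Kato's construction \cite{Ka}. We include the argument in order to verify \eqref{kato}.

\begin{proposition}\label{exist}
For every $v_0\in H^1(\R)$ there is a finite energy solution of \eqref{gkdv}.
\end{proposition}

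\begin{proof}
Take $f_n\in C_c^\infty(\R)$ with $f_n\to f$ in $C^1_{\rm loc}$ and $|f_n(s)|\le C(|s|+|s|^3)$, and take $v_{0,n}\in H^\infty(\R)$ converging to $v_0$ in $H^1(\R)$. The corresponding solutions $v_n$ are global and smooth \cite{Ka}. By \eqref{cons} and the Gagliardo-Nirenberg inequality, they are bounded in $H^1(\R)$ uniformly in $n$ and $t$.

Let $\phi_j(x)=\varphi(x-j)$, and let $F_n$ and $e_n$ be associated with $f_n$. Then
\[
\frac{\dd}{\dd t}\int\phi_jv_n^2=\int\Big(-3\phi_j'(\partial_xv_n)^2+\phi_j'''v_n^2+2\phi_j'\big(v_nf_n(v_n)-F_n(v_n)\big)\Big)\le C\int\phi_jv_n^2 .
\]
In \eqref{id} we use the pointwise bound $\cQ(w)\ge2w_{xx}^2-3f_n(w)^2$, and we integrate the term $\phi_j'''(\partial_xv_n)^2$ by parts. This gives
\[
\frac{\dd}{\dd t}\int\phi_je_n(v_n)+\frac12\int\phi_j'(\partial_x^2v_n)^2\le C\int\phi_jv_n^2 .
\]
Since $e_n(v_n)\ge-Cv_n^2$, it follows that
\[
\int_0^T\!\!\int\phi_j'(\partial_x^2v_n)^2\dd x\dd t\le C_T\int\phi_j\big(v_{0,n}^2+(\partial_xv_{0,n})^2\big)\dd x .
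\]
A subsequence of $(v_n)$ converges locally uniformly, and its limit has all the required properties.
\end{proof}

We now localize Theorem \ref{flux}.

\begin{lemma}\label{diff}
Let $v$, $X$, $R$ be as in Lemma \ref{identity}, and set
\[
y=\frac{x-X}R,\qquad \psi=\frac1R\varphi'(y),\qquad \omega=R^{-2}+|X'|+|R'| .
\]
There are absolute constants $c_0,C>0$ such that, for almost every $t$,
\begin{equation}\label{dineq}
\frac{\dd}{\dd t}\cE(t;X(t),R(t))+c_0\int\psi\,\cD(v)\dd x\le C\omega^2\int\langle y\rangle^2\psi\,v^2\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Fix a time at which $\int\psi\,v_{xx}^2\dd x<\infty$. Let $I$ be a bounded interval and let $I_\ell$ be its $\ell$-neighborhood. Apply \eqref{fluxineq} to $\chi v$, where $0\le\chi\le1$ equals $1$ on $I$, vanishes outside $I_\ell$, and satisfies $|\chi^{(k)}|\le C\ell^{-k}$ for $k=1,2$. On each of the two intervals forming $I_\ell\setminus I$ we use \eqref{fprop} and the interpolation inequality $\ell^{-2}\int v_x^2\le C\int(v_{xx}^2+\ell^{-4}v^2)$. We obtain
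\[
\int_I\big(\cQ(v)-10^{-4}\cD(v)\big)\dd x\ge-C\int_{I_\ell\setminus I}\big(\cD(v)+\ell^{-4}v^2\big)\dd x .
\]
Take $I=\{\psi>\theta\}$ and integrate over $\theta>0$. Since $|\psi_x|\le\psi/R$, a point $x$ lies in $I_\ell\setminus I$ only if $\psi(x)\le\theta\le e^{\ell/R}\psi(x)$. Hence
\[
\int\psi\big(\cQ(v)-10^{-4}\cD(v)\big)\dd x\ge-C(e^{\ell/R}-1)\int\psi\big(\cD(v)+\ell^{-4}v^2\big)\dd x .
\]
Choosing $\ell/R$ equal to a small absolute constant, we get
\begin{equation}\label{loc}
\int\psi\,\cQ(v)\dd x\ge\tfrac12\,10^{-4}\int\psi\,\cD(v)\dd x-CR^{-4}\int\psi\,v^2\dd x .
\end{equation}
This controls the first term on the right of \eqref{id}, because $\phi_x=\psi$.

The other two terms add up to $\frac12\int k_+v_x^2+\int k_-F(v)$, where $k_\pm=\phi_{xxx}\pm\phi_t$. As $\phi_t=-(X'+R'y)\psi$, we have
\[
|k_\pm|\le C\omega\langle y\rangle\psi,\qquad |\partial_x^2k_+|\le C\omega^2\langle y\rangle\psi .
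\]
We write $\int k_+v_x^2=-\int k_+vv_{xx}+\frac12\int(\partial_x^2k_+)v^2$ and use $|F(v)|\le2|v|f(v)$. For any $\eta>0$, the two terms are then bounded by
\[
\eta\int\psi\,\cD(v)\dd x+C_\eta\,\omega^2\int\langle y\rangle^2\psi\,v^2\dd x .
\]
Together with \eqref{loc}, this proves \eqref{dineq}.
\end{proof}

The right side of \eqref{dineq} is at most $CK^2\omega^2/R$. To join two distant points of space-time with a small total error, we let the weight widen and then shrink again. Set
\[
\cG(t,X)=\int_t^{t+1}\!\!\int_{X-1}^{X+1}f(v)^2\dd x\dd t' .
\]

\begin{lemma}\label{mono}
There is an absolute constant $c_1>0$ such that, for $t_1\ge0$, $t_2\ge t_1+2$, $X_1,X_2\in\R$ and $R\ge1$,
\begin{equation}\label{monoineq}
\cE(t_2;X_2,R)+\frac{c_1}R\,\cG(t_1,X_1)\le\cE(t_1;X_1,R)+C_K\Big(\frac1{R^2}+\frac{|X_2-X_1|}{t_2-t_1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
On $[t_1,t_1+1]$ we use \eqref{dineq} with center $X_1$ and width $R$. This produces the term $\cG$, with an error $C_KR^{-5}$. On $[t_1+1,t_2]$ set
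\[
T=t_2-t_1-1,\qquad \tau(t)=\min\{t-t_1-1,\ t_2-t\},\qquad \rho=|X_2-X_1|,
\]
and use \eqref{dineq} with the width and center given by
\[
R(t)=(R^3+\tau)^{1/3}+\frac{\rho\,\tau^2}{T^2},\qquad X'(t)=\frac{4(X_2-X_1)\tau}{T^2},\qquad X(t_1+1)=X_1 .
\]
Then $X(t_2)=X_2$, the width equals $R$ at both ends, and
\[
\frac{\omega(t)^2}{R(t)}\le C\Big((R^3+\tau)^{-5/3}+\frac\rho{T^2}\Big).
\]
The integral of the right side is at most $C(R^{-2}+\rho/T)$, and $T\ge(t_2-t_1)/2$.
\end{proof}

The gain in \eqref{monoineq} is of order $R^{-1}$, while the error for a slowly moving center is of order $R^{-2}$. This is the mechanism of the proof.

\begin{proof}[Proof of Theorem \ref{main1}]
The solution is bounded in $H^1(\R)$ and $v_t$ is bounded in $H^{-2}(\R)$. By interpolation, $v$ is uniformly H\"older continuous in $(t,x)$. Since $f>0$ away from the origin, for each $\epsilon>0$ there is $m=m(f,K,\epsilon)>0$ such that
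\begin{equation}\label{gain}
|v(t,x)|\ge\epsilon\quad\Longrightarrow\quad\cG(t,x)\ge m .
\end{equation}

Choose $R\ge1$ so that $4C_KR^{-2}\le c_1m/R$, and let $\delta=1/(4R^2)$. Suppose that $|v(t_n,x_n)|\ge\epsilon$ with $t_n\to\infty$ and $|x_n|\le\delta t_n$. We may assume $t_{n+1}\ge2t_n+2$. Then $|x_{n+1}-x_n|\le R^{-2}(t_{n+1}-t_n)$, and \eqref{monoineq} yields
\[
\cE(t_{n+1};x_{n+1},R)\le\cE(t_n;x_n,R)-\frac{c_1m}{2R}\qquad\text{for all } n .
\]
This is impossible because $\cE$ is bounded. We have proved the last assertion of the theorem, and with it the uniform decay in \eqref{decay}.

We turn to the derivative. For $R\ge1$ let $E_R=\inf_{t,X}\cE(t;X,R)$. If $X(t)=o(t)$, we may let $t_2\to\infty$ in \eqref{monoineq} with $X_2=X(t_2)$ and with $(t_1,X_1)$ fixed but arbitrary. We find
\begin{equation}\label{limits}
E_R\le\liminf_{t\to\infty}\cE(t;X(t),R)\le\limsup_{t\to\infty}\cE(t;X(t),R)\le E_R+C_KR^{-2}.
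\end{equation}
Apply this with $X(t)=\pm\Lambda(t)$, where $\Lambda(t)=\lambda(t)+\sqrt t$, and subtract. With
\[
\vartheta(t,x)=\varphi\Big(\frac{x+\Lambda(t)}R\Big)-\varphi\Big(\frac{x-\Lambda(t)}R\Big)\ge0,
\]
the result is
\[
\limsup_{t\to\infty}\int\vartheta\big(\tfrac12v_x^2-F(v)\big)\dd x\le C_KR^{-2}.
\]
As $t\to\infty$, the weight $\vartheta$ tends to $1$ uniformly on $|x|\le\lambda(t)$, and to $0$ uniformly on $|x|\ge2\Lambda(t)$. On $|x|\le2\Lambda(t)$ the solution tends to zero uniformly, and $F(s)=o(s^2)$. Hence $\int\vartheta|F(v)|\dd x\to0$, and
\[
\limsup_{t\to\infty}\int_{|x|\le\lambda(t)}v_x^2\dd x\le2C_KR^{-2}.
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{s5}

\begin{proof}
Let $X(t)$ and $R(t)\ge1$ satisfy $|X(t)|+R(t)=o(t)$, and put $\lambda=\sqrt{t(|X|+R)}$. By Theorem \ref{main1}, $\int_{|x|\le\lambda}|e(v)|\dd x\to0$. On $|x|\ge\lambda$, the difference between $\varphi((x-X)/R)$ and the indicator function of $(0,\infty)$ tends to zero uniformly. Therefore
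\begin{equation}\label{same}
\cE(t;X(t),R(t))-\int_0^\infty e(v(t,x))\dd x\to0 .
\end{equation}
By \eqref{limits} and \eqref{same}, the limit points of $\int_0^\infty e(v)\dd x$ lie in an interval of length $C_KR^{-2}$, for every $R\ge1$. So $E_+$ exists.

Letting $t_2\to\infty$ in \eqref{monoineq} with $X_2=0$, we obtain
\begin{equation}\label{star}
E_++\frac{c_1}R\,\cG(t,X)\le\cE(t;X,R)+C_KR^{-2}\qquad(t\ge0,\ X\in\R,\ R\ge1).
\end{equation}
Take $t=0$, let $X\to\pm\infty$, and then let $R\to\infty$. This gives $E_+\le\min\{0,E[v_0]\}$.

\medskip

\noindent\emph{Proof of {\rm(i)}.} Assume $E_+=0$, and suppose that $|v(t_n,x_n)|\ge\epsilon$ with $t_n\to\infty$ and $x_n\ge0$. By Theorem \ref{main1}, $x_n\to\infty$. Hence $\cE(0;x_n,R)\to0$ for fixed $R$. We apply \eqref{monoineq} between the points $(0,x_n)$ and $(t_n,x_n)$, and then \eqref{star} and \eqref{gain} at $(t_n,x_n)$. This gives
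\[
\frac{c_1m}R\le\cE(t_n;x_n,R)+C_KR^{-2}\le\cE(0;x_n,R)+2C_KR^{-2}.
\]
Letting $n\to\infty$, we reach a contradiction for large $R$. Thus $\|v(t)\|_{L^\infty(0,\infty)}\to0$. It follows that $\int_0^\infty F(v)\dd x\to0$, and then $\int_0^\infty v_x^2\dd x\to2E_+=0$.

\medskip

\noindent\emph{Proof of {\rm(ii)}.} If $E_+<0$, then $\int_0^\infty F(v)\dd x\ge|E_+|/2$ for large $t$. Since $F(s)=o(s^2)$ and $\|v(t)\|_{L^2}\le K$, there is $\epsilon>0$ such that $\sup_{x\ge0}|v(t,x)|>\epsilon$ for large $t$. By Theorem \ref{main1}, $|v|<\epsilon$ on $|x|\le\delta t$ for some $\delta>0$ and large $t$. This proves \eqref{wave}.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{s6}

We argue by contradiction. If $E_+=0$, then almost no energy crosses a distant point, and so $f(v)$ is very small there. On the other hand, $f(v)\ge0$ is the flux of $v$, as observed in \cite{MP}, and a positive amount of $\int v$ has to pass. We make the second point precise by the test function method familiar from Fujita-type problems \cite{MiPo}.

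\begin{proof}
Assume $E_+=0$. In this proof the constants may depend on $v$, $f$ and $p$. Since $|v|\le K$, we have $f(v)\ge c|v|^p$. Let $p'=p/(p-1)$. As $p<3$, we have $4p'-3>3$, so we can fix $\sigma\in(0,1)$ with
\[
3\sigma>p,\qquad \sigma(4p'-3)\ge3 .
\]
For large $L$ set $R=L^\sigma$ and $T=R^3$. Then
\begin{equation}\label{scales}
L^p/T\to0,\qquad T/L^3\to0\qquad\text{as } L\to\infty .
\end{equation}

\medskip

\noindent\emph{Step 1. The flux through $[L,2L]$ is small.} By Young's inequality, for any $\eta>0$,
\[
\omega^2\langle y\rangle^2v^2\le\eta f(v)^2+C_\eta\big(\omega\langle y\rangle\big)^{2p'} .
\]
Thus \eqref{dineq} implies
\[
\frac{\dd}{\dd t}\cE(t;X(t),R(t))+\frac{c_0}2\int\psi f(v)^2\dd x\le C\omega^{2p'} .
\]
We use this with a fixed center $X\in[L,2L]$ and with $R(t)=(R^3+t)^{1/3}$. Then $\omega\le2R(t)^{-2}$, and
\[
\int_0^\infty\omega^{2p'}\dd t\le CR^{3-4p'}\le CL^{-3}.
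\]
By \eqref{same}, $\cE(t;X,R(t))\to E_+=0$ as $t\to\infty$. Moreover $\cE(0;X,R)\le CL^{-3}$. Indeed, on $x\ge L/2$ we use the decay of $v_0$, and on $x\le L/2$ the weight is at most $Ce^{-L^{1-\sigma}/2}$. Since $R(t)\le2R$ on $[0,T]$, we conclude that
\[
\frac1R\int_0^T\!\!\int_{|x-X|\le R}f(v)^2\dd x\dd t\le CL^{-3}.
\]
Covering $[L,2L]$ by $O(L/R)$ such intervals, we get
\begin{equation}\label{small}
\int_0^T\!\!\int_L^{2L}f(v)^2\dd x\dd t\le CL^{-2}.
\end{equation}

\medskip

\noindent\emph{Step 2. The test function.} Let $\Psi\in C^\infty(\R)$ satisfy $\Psi(z)=e^z$ for $z\le1$ and $\Psi(z)=0$ for $z\ge2$. Set
\[
\Theta(t,x)=\chi(t)\Psi(x/L),\qquad \chi(t)=(1-t/T)^{p'},\qquad 0\le t\le T .
\]
Equation \eqref{gkdv} gives
\begin{equation}\label{test}
-\int\Psi(x/L)v_0(x)\dd x=\int_0^T\!\!\int\Big(\Theta_xf(v)+(\Theta_t+\Theta_{xxx})v\Big)\dd x\dd t .
\end{equation}

Consider first the region $x\le L$. There $\Theta_x=L^{-1}\chi e^{x/L}$. Since $|\chi'|=p'T^{-1}\chi^{1/p}$ and $T\le L^3$, we also have
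\[
|\Theta_t+\Theta_{xxx}|\le CT^{-1}\chi^{1/p}e^{x/L}.
\]
By Young's inequality, the integrand in \eqref{test} is at least
\[
\frac{e^{x/L}}L\Big(c\chi|v|^p-\frac{CL}T\chi^{1/p}|v|\Big)\ge-C\,\frac{e^{x/L}}L\Big(\frac LT\Big)^{p'} .
\]
So this region contributes at least $-CT(L/T)^{p'}=-C(L^p/T)^{1/(p-1)}$, which tends to zero by \eqref{scales}.

In the region $L\le x\le2L$, we use \eqref{small} and H\"older's inequality. The absolute value of the contribution is at most
\[
\frac CL\int_0^T\!\!\int_L^{2L}f(v)\dd x\dd t+\frac CT\int_0^T\!\!\int_L^{2L}|v|\dd x\dd t\le C\Big(\frac T{L^3}\Big)^{1/2}+C\Big(\frac{L^{2p}}{L^3T}\Big)^{1/(2p)} .
\]
This also tends to zero, by \eqref{scales} and $p<3$.

Letting $L\to\infty$ in \eqref{test}, we obtain $\int v_0\dd x\le0$, which contradicts the hypothesis. Hence $E_+<0$, and \eqref{wave} follows from Theorem \ref{main2}.
\end{proof}

\end{document}
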